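\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\C{{\mathbb C}}
\def\K{{\mathbb K}}
\def\U{{\bf U}}
\def\Ka{{\mathcal F}}
\def\so{{\mathfrak{so}}}
\def\sll{{\mathfrak{sl}}}
\def\la{\lambda}
\def\ep{\epsilon}
\def\ve{\varepsilon}
\def\Om{\Omega}
\def\End{{\rm End}}
\def\Tr{{\rm Tr}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\an}[1]{\langle #1\rangle}

\begin{document}

\title[Recursions for the colored Kauffman polynomial]
{Spin Representations and Recursions for the Colored Kauffman Polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
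We prove that the two-variable Kauffman polynomial of any framed link,
colored by Young diagrams with a bounded number of rows, or of columns,
is $q$-holonomic. In particular, the Kauffman polynomials of a knot
colored by one row of length $r$ satisfy a linear recursion with
coefficients in $\Z[a,q,q^r]$. This is deduced from a holonomicity theorem
for the link invariants of $U_q\so_N$ in which the rank is one of the
variables. That theorem also holds for spin colors.
\end{abstract}
\maketitle

Garoufalidis and L\^e \cite{GL1} showed that the colored Jones polynomials of
a knot satisfy a linear recursion. More generally, they showed that the link
invariants of a fixed simple Lie algebra other than $G_2$ are $q$-holonomic functions
of the highest weights. For a series of classical Lie algebras, their argument
gives no bound on the order of the recursion which is independent of the rank.
A single recursion for the whole series $\sll_N$ was predicted in physics
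\cite{AV}, \cite{FGS}, and its existence was proved by Garoufalidis, Lauda and
L\^e \cite{GLL}: the colored HOMFLYPT polynomial is $q$-holonomic.

The orthogonal and symplectic series are governed by the colored Kauffman
polynomial $\Ka_L(\la;a,q)$. Recursions for it underlie the orthogonal
super-$A$-polynomials of Nawata, Ramadevi and Zodinmawia \cite{NRZ}, who worked with
closed formulas for small knots. To our knowledge, the existence of such recursions for
general knots has remained open. The proof in \cite{GLL} uses skew Howe duality
\cite{CKM} and moves raising operators past lowering operators in the dual quantum
group. In the orthogonal case the dual algebra is the coideal algebra $U'_q\so_n$,
see \cite{W2}, \cite{ST}, whose generators are neither raising nor lowering operators.

We prove the Kauffman version for all links, see Theorem \ref{kauffman}.
The simplest case says that for every framed knot $L$ there are
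$c_0,\dots,c_d\in\Z[a,q,X]$, not all zero, such that
\begin{equation}\label{recursion}
\sum_{i=0}^d c_i(a,q,q^r)\,\Ka_L((r+i);a,q)\ =\ 0\qquad\text{for all } r\geq 0.
\end{equation}
The idea comes from Wenzl's paper \cite{W3}, where the commutant of $U_q\so_N$ on tensor
powers of the spinor module $S$ is built from one explicit operator
$C\in\End(S^{\otimes 2})$. Both the braiding of $S^{\otimes 2}$ and the
projections onto the exterior powers in $S^{\otimes 2}$ are functions of $C$.
So a column of any length can be replaced by just two strands colored by $S$.
Moreover, the formula for $C$ splits into a lowering, a raising and a diagonal
operator. These do not commute with $U_q\so_N$ separately, but they satisfy relations
of type $A$, and the method of \cite{GLL} applies to them.
The resulting sums have ranges which grow with $N$. We therefore treat the rank
as one more discrete variable, and pass to the variable $a$ only at the end.

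The first section contains the definitions and the lemma for this last step.
In the second section we recall the operator $C$ and diagonalize it.
Functions of $C$ are expanded in divided powers in the third section, and traces
of such expansions are computed in the fourth. The main theorems are proved in Section \ref{mainsec}.
The last section discusses related work, specializations and the limits of the result.

\section{Link invariants and holonomic functions}

\subsection{Basic definitions}\label{basic}
Let $\K=\Q(q^{1/4})$ and put $v=-q$. Quantum integers
$[n]=(v^n-v^{-n})/(v-v^{-1})$, factorials and binomial coefficients always refer to $v$.
We let $N=2k$ or $N=2k+1$. The parity of $N$ is fixed, while $k\geq 3$ varies.
All functions of $k$ are extended by zero to $k<3$.

Weights of $\U=U_q\so_N$ are written in an orthonormal basis $\ep_1,\dots,\ep_k$.
The simple roots are $\alpha_j=\ep_j-\ep_{j+1}$ for $j<k$, and $\alpha_k=\ep_{k-1}+\ep_k$
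for $N$ even, $\alpha_k=\ep_k$ for $N$ odd. We have $2\rho=\sum_j(N-2j)\ep_j$, and we set
$\ve=\frac12\sum_j\ep_j$. The element $K_\beta$ acts on vectors of weight $\mu$ by
$q^{(\beta,\mu)}$. For a Chevalley generator $x\in\{e_j,f_j\}$ we use the coproduct
$$\Delta(x)=K_{\alpha_j/2}\otimes x+x\otimes K_{-\alpha_j/2}.$$
The braiding $\check R$ is the $R$-matrix followed by the flip. For vectors $x,y$ of
weights $\mu,\nu$,
\begin{equation}\label{triangular}
R(x\otimes y)=q^{(\mu,\nu)}x\otimes y+(\text{terms whose first factor has weight}<\mu).
\end{equation}

Every framed link $L$ is the closure of a braid $\sigma$ with the blackboard framing.
If its components are colored by finite-dimensional modules $M_1,\dots,M_c$, its
Reshetikhin--Turaev invariant is
\begin{equation}\label{RT}
J_L(M_1,\dots,M_c)=\Tr(K_{-2\rho}\,\sigma),
\end{equation}
where $\sigma$ acts via $\check R$ on the tensor product of the colors of its strands.
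One may equally use $K_{2\rho}$, as both elements have the same trace on each simple module.
The invariant is additive in each color, and a tensor product of colors can be
replaced by parallel strands, see \cite{Tu}.

\subsection{Colors}
Let $\la$ be a Young diagram with at most $k$ rows, with column lengths $\la'_i$.
We write $V_\la$ and $V_{\la+\ve}$ for the $\U$-modules corresponding to the irreducible
$Pin(N)$-modules with these highest weights. They are simple, unless $N$ is even and the
last coordinate of the weight is nonzero. In that case they are sums of two simple modules, one for
each sign of this coordinate. For $r\in\Z$, let $\Lambda^r$ be the $\U$-module with the
character of $\wedge^r\C^N$; it is zero unless $0\leq r\leq N$. If $\la$ has at most $m$ columns,
we have the classical identities in the representation ring (see \cite{KT}, \cite{Ko})
\begin{equation}\label{dets}
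\begin{split}
V_\la&=\tfrac12\det\big(\Lambda^{\la_i'-i+j}+\Lambda^{\la_i'-i-j+2}\big)_{1\leq i,j\leq m},\\
V_{\la+\ve}&=V_\ve\cdot\det\big(\Lambda^{\la_i'-i+j}-\Lambda^{\la_i'-i-j+1}\big)_{1\leq i,j\leq m}.
\end{split}
\end{equation}

We use the Dubrovnik form of the Kauffman polynomial. The difference of the two
crossings is $q-q^{-1}$ times the difference of the two smoothings, a positive curl gives
the factor $a$, and the unknot has the value $1+(a-a^{-1})/(q-q^{-1})$.
Let $\underline\la=(\la^1,\dots,\la^c)$ be Young diagrams. Replace the $i$-th component of $L$ by
$|\la^i|$ parallel strands, and insert a minimal idempotent of type $\la^i$ of the
Birman--Murakami--Wenzl algebra. The Kauffman polynomial of the result is the {\it colored
Kauffman polynomial} $\Ka_L(\underline\la;a,q)\in\Q(a,q)$, see \cite{W1}, \cite{BB}.
We need two standard properties. For given $\underline\la$ and all sufficiently large $N$,
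\begin{equation}\label{special}
\Ka_L(\underline\la;q^{N-1},q)=J_L(V_{\la^1},\dots,V_{\la^c}).
\end{equation}
The substitution $q\mapsto -q^{-1}$ preserves the skein relations and transposes the labels
of the idempotents, so that
\begin{equation}\label{transpose}
\Ka_L(\underline\la';a,q)=\Ka_L(\underline\la;a,-q^{-1}).
\end{equation}

\subsection{Holonomic functions}\label{holsec}
Let $\mathbb F$ be one of the fields $\K$ and $\Q(a,q)$, and let $f:\Z^s\to\mathbb F$.
Denote by $D_M(f)$ the $\mathbb F$-span of the functions
\begin{equation}\label{shifts}
n\mapsto q^{(\alpha,n)}f(n+\beta),\qquad \alpha,\beta\in\Z^s,\quad |\alpha_i|,|\beta_i|\leq M.
\end{equation}
The function $f$ is {\it $q$-holonomic}, or just holonomic, if $\dim D_M(f)=O(M^s)$.
In this case the $(2M+1)^{s+1}$ functions \eqref{shifts} with $\beta$ on a given
coordinate axis are dependent for large $M$. So $f$ satisfies a nontrivial linear
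recursion in each variable, with coefficients polynomial in $q^{n_1},\dots,q^{n_s}$.

The notion does not change if $q$ is replaced in \eqref{shifts} by a power $q^e$, $e\neq 0$.
To see this, sort the vectors $\alpha$ by their residues modulo $e$. For the same reason we may
replace $q$ by $v$, by $-q^{-1}$ or, if $\mathbb F=\K$, by $q^{1/4}$.

\begin{theorem}\label{closure} {\rm (see \cite{GL2})}
Consider functions with values in $\K$.

(a) A function of one variable $n$ is holonomic if it satisfies a nontrivial linear recursion
with coefficients polynomial in $q^n$.

(b) Sums and products of holonomic functions are holonomic, and so are their compositions with
affine maps $\Z^{s'}\to\Z^s$.

(c) If $f(n,i)$ is holonomic, then so is $(n,b)\mapsto\sum_{0\leq i\leq b}f(n,i)$.
\end{theorem}

Part (a), with any of the bases just listed, applies to the indicator functions of $\{0\}$ and
of $\Z_{\geq0}$, to $z^n$ for $z\in\K^\times$, and to $w^{n(n-1)/2}$ for $w=\pm q^{e/4}$, $e\in\Z$.
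It applies to $([n]!)^{\pm1}$, extended by zero to $n<0$. It also applies to
$\pi_e(n)^{\pm1}$, where $\pi_e(0)=1$ and $\pi_e(n)=(1+q^{2n+e})\pi_e(n-1)$ for $n\in\Z$.
A product of such functions, each composed with an affine map $\Z^s\to\Z$, will be called a
{\it term}. Terms are holonomic by (b). Examples are $w^{nn'}$, and $\qb{n}{b}^{\pm1}$ on the
region $0\leq b\leq n$. The function $\qb nb$ on $n\in\Z$, $b\geq0$ is a sum of two terms, because
$\qb{n}{b}=(-1)^b\qb{b-n-1}{b}$.

\begin{lemma}\label{uniform}
Let $f:\Z^s\to\Q(a,q)$, and let $g:\Z^s\times\Z\to\K$ be holonomic. Assume that for each $n$
we have $f(n)|_{a=q^{2k-1}}=g(n,k)$ for all sufficiently large $k$. Then $f$ is holonomic.
\end{lemma}

$Proof.$ Choose a basis $f_1,\dots,f_d$ of $D_M(f)$ among the functions \eqref{shifts}, and let
$g_1,\dots,g_d$ be obtained from $g$ with the same $\alpha$ and $\beta$. The $Md$ functions
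$$(n,k)\mapsto q^{(2k-1)j}g_i(n,k),\qquad 0\leq j<M,\quad 1\leq i\leq d,$$
lie in $D_{2M}(g)$. Suppose they satisfy a linear relation with coefficients $c_{ij}\in\Q(q)$.
Then for each $n$ the rational function $\sum c_{ij}a^jf_i(n)$ vanishes at infinitely many values
of $a$, so it is zero. The independence of the $f_i$ gives $\sum_jc_{ij}a^j=0$ for each $i$,
and all $c_{ij}$ vanish. As $[\K:\Q(q)]=4$, we obtain $Md\leq4\dim D_{2M}(g)=O(M^{s+1})$. \qed

\section{The operator $C$}

\subsection{Spinor representations}\label{spinor}
The spinor module $S=V_\ve$ has a basis $x_A$, $A\subset I=\{1,\dots,k\}$, where $x_A$ has
weight $\ve-\sum_{j\in A}\ep_j$. The generator $e_j$ sends the basis vector of weight $\mu$
to the one of weight $\mu+\alpha_j$ if there is one, and to zero otherwise. The matrix of $f_j$ is
the transpose of the matrix of $e_j$, both on $S$ and on its tensor powers.

We record $x_{A_1}\otimes\dots\otimes x_{A_n}$ as a $k\times n$ matrix of zeros and ones whose
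$i$-th column is the indicator function of $A_i$. Reading this matrix by rows identifies
$$S^{\otimes n}=Y^{\otimes k},$$
where $Y$ has the words $m_1\dots m_n$ in $0$ and $1$ as a basis. Let $F_i\in\End(Y)$ replace
$10$ by $01$ in the positions $i,i+1$, let $E_i$ do the opposite, and let both kill all other words.
Let $T_i$ act by $v^{m_i-m_{i+1}}$. This is the standard action of $U_v\sll_n$ on the sum of
all exterior powers of its vector representation. We extend it to $Y^{\otimes k}$ by
$$\Delta(F_i)=F_i\otimes1+T_i\otimes F_i,\quad \Delta(E_i)=E_i\otimes T_i^{-1}+1\otimes E_i,\quad
\Delta(T_i)=T_i\otimes T_i.$$
We say that $x_{A_1}\otimes\dots\otimes x_{A_n}$ has {\it degree} $d=(|A_1|,\dots,|A_n|)$.
Then $T_i$ acts on it by $v^{d_i-d_{i+1}}$. The divided powers $E_i^{(b)}=E_i^b/[b]!$ and
$F_i^{(b)}=F_i^b/[b]!$ vanish for $b>k$, and we define them to be zero for $b<0$. They shift the degree
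by a linear function of $b$. We have $E_iF_j=F_jE_i$ for $i\neq j$, and on vectors of degree $d$
(see \cite{Lu})
\begin{equation}\label{EF}
E_i^{(b)}F_i^{(b')}=\sum_{0\leq p\leq b}\qb{b-b'+d_i-d_{i+1}}{p}F_i^{(b'-p)}E_i^{(b-p)}.
\end{equation}

\subsection{The commuting operator}
Let $n=2$ and drop the index of $E_1,F_1,T_1$. Set
$$\an z=\frac{z-z^{-1}}{v-v^{-1}},\qquad
\zeta=\begin{cases}1&N\text{ even},\\-q^{1/2}&N\text{ odd}.\end{cases}$$
So $\an\zeta$ is $0$ for $N$ even and $(q^{1/2}+q^{-1/2})^{-1}$ for $N$ odd. We define
\begin{equation}\label{Cdef}
C=F+vET+\an\zeta T\ \in\ \End(S^{\otimes2}).
\end{equation}
Let $\phi\in\End(Y)$ interchange $10$ and $01$ and kill $00$ and $11$. Then
\begin{equation}\label{Csum}
C=\sum_{j=1}^kT^{\otimes(j-1)}\otimes\phi\otimes1^{\otimes(k-j)}+\an\zeta\,T^{\otimes k}.
\end{equation}
This is the matrix of the operator defined by $q$-Clifford generators in \cite[Section 3]{W3},
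where our $q$ is called $q^2$. We include a short check of its main property in our conventions.

\begin{lemma}\label{commutes} {\rm (Wenzl \cite{W3})}
The operator $C$ is an endomorphism of the $\U$-module $S^{\otimes2}$.
\end{lemma}

$Proof.$ It preserves weights. For $j<k$, the generators $e_j,f_j$ act only on the rows $j,j+1$
and commute with $T\otimes T$ there. So it suffices to consider
$C_0=\phi\otimes1+T\otimes\phi$ on two rows. For the subalgebra belonging to $\alpha_1$,
the vectors $x_\emptyset$ and $x_{\{1,2\}}$ are invariant, and $x_{\{1\}},x_{\{2\}}$ span a simple module $V$.
On a tensor product of one of the two invariant vectors with $V$, in either order, $C_0$ is the flip. It kills
$x_\emptyset^{\otimes2}$ and $x_{\{1,2\}}^{\otimes2}$, and
$$C_0(x_{\{1,2\}}\otimes x_\emptyset)=v\,C_0(x_\emptyset\otimes x_{\{1,2\}})
=x_{\{2\}}\otimes x_{\{1\}}+v\,x_{\{1\}}\otimes x_{\{2\}}$$
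is the invariant vector of $V\otimes V$. The restriction of $C_0$ to $V\otimes V$ is the transpose
of this last block. Hence all blocks of $C_0$ commute with $e_1$ and $f_1$.

For $N$ even, let $\tau$ interchange $0$ and $1$ in the last row. It commutes with $C$
and conjugates $e_{k-1},f_{k-1}$ into $e_k,f_k$. For $N$ odd, $e_k$ and $f_k$ act only on the last
row. There $\phi+\an\zeta T=\an\zeta-q^{1/2}\xi\xi^{t}$, where $\xi=10-q^{-1/2}\,01$ is the
invariant vector. \qed

\subsection{Eigenspaces and braiding}
Put $\theta_t=\an{\zeta v^t}$ for $t\in\Z$. We have
\begin{equation}\label{difference}
\an z-\an{z'}=\frac{z}{v-v^{-1}}\Big(1-\frac{z'}z\Big)\Big(1+\frac1{zz'}\Big).
\end{equation}
So the $\theta_t$ are distinct for $N$ even. For $N$ odd the only coincidences are
$\theta_t=\theta_{-1-t}$. The following facts are known in various normalizations, see
\cite{W2}, \cite{W3}, \cite{BER}, \cite{BM}. We derive them because the signs matter here.

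\begin{lemma}\label{eigen}
(a) The operator $C$ is diagonalizable, with eigenvalues among the $\theta_t$. For each $r\in\Z$,
its eigenspace for $\theta_{k-r}$ is isomorphic to $\Lambda^r$.

(b) The braiding $\check R$ acts on the eigenspace for $\theta_t$ by
$\beta_t=q^{k/4-t/2}\zeta^{-t}v^{-t(t-1)/2}$.
\end{lemma}

$Proof.$ By \eqref{Csum} we have $C=\phi\otimes1+T\otimes C'$, where $C'$ is given by the same
formula on the last $k-1$ rows. For zero rows the operator is the scalar $\theta_0$. If $C'y=\an zy$, then
$$00\otimes y,\qquad 11\otimes y,\qquad (10+z^{-1}\,01)\otimes y,\qquad (10-z\,01)\otimes y$$
are eigenvectors of $C$ with the eigenvalues $\an z,\an z,\an{vz},\an{v^{-1}z}$. This follows from
$\an{vz}-v^{\pm1}\an z=z^{\mp1}$ and $\an{-z^{-1}}=\an z$. We obtain an eigenbasis by choosing one
of these four steps in each of the rows $k,k-1,\dots,1$, starting with $z=\zeta$. In row $j$, the first two steps add $\pm\ep_j$
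to the weight and leave $t$ fixed. The last two leave the weight fixed and change $t$ by $\pm1$.
Hence the span of the basis vectors ending at $t$ has as its character the coefficient of $Z^t$ in
$$\prod_{j=1}^k(Z+Z^{-1}+e^{\ep_j}+e^{-\ep_j})=Z^k\prod_{j=1}^k(1+Z^{-1}e^{\ep_j})(1+Z^{-1}e^{-\ep_j}).$$
This is the character of $\wedge^{k-t}\C^{2k}$. For $N$ odd we have to add the contribution
$\wedge^{k-t-1}\C^{2k}$ of $-1-t$, which gives $\wedge^{k-t}\C^{2k+1}$. The eigenspaces are submodules by
Lemma \ref{commutes}, so (a) follows.

Let $0\leq\ell\leq k$, and let $A$ consist of the last $\ell$ elements of $I$. Let $\xi_\ell$ be the
basis vector obtained by taking the third step in the rows in $A$ and the first step in the other rows.
For $N$ even, define $\xi_{-\ell}$ in the same way with the fourth step. These vectors have weight
$\ep_1+\dots+\ep_{k-\ell}$, and by (a) they span the space of highest weight vectors of this weight.
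They are eigenvectors of $\check R$. This is clear if that space has dimension one. Otherwise
$N$ is even, $\ell>0$ and $\tau\xi_{\pm\ell}=\pm\xi_{\pm\ell}$; and $\tau$ commutes with $\check R$ since it
implements the diagram automorphism.

The coefficient of $x_A\otimes x_\emptyset$ in $\xi_{\pm\ell}$ is $1$, and the coefficient of
$x_\emptyset\otimes x_A$ is $(\pm\zeta)^{-\ell}v^{-\ell(\ell-1)/2}$. No weight of $S$ is higher than
that of $x_\emptyset$. So by \eqref{triangular} the coefficient of $x_A\otimes x_\emptyset$ in
$\check R\xi_{\pm\ell}$ is
$$q^{k/4-\ell/2}(\pm\zeta)^{-\ell}v^{-\ell(\ell-1)/2}=\beta_{\pm\ell}.$$
For $N$ even there is one more highest weight vector, $\tau\xi_0$, which has the same eigenvalues as $\xi_0$.
For $N$ odd we have $\beta_t=q^{k/4}v^{-t(t+1)/2}=\beta_{-1-t}$. This proves (b). \qed

\section{Functions of $C$}

\subsection{Simple modules}
The right hand side of \eqref{Cdef} is an element of $U_v\sll_2$ which does not depend on $k$.
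Let $W_\ell$ be the simple module of dimension $\ell+1$, with highest weight vector $w_0$ and basis
$w_b=F^{(b)}w_0$. Then
\begin{equation}\label{tridiag}
Cw_b=[b+1]w_{b+1}+\an\zeta v^{\ell-2b}w_b+v^{\ell-2b+1}[\ell-b+1]w_{b-1}.
\end{equation}
Koornwinder \cite{Kw} diagonalized such elements by dual $q$-Krawtchouk polynomials.
We use their generating function to obtain the following statement.

\begin{lemma}\label{projections}
The element $C$ acts on $W_\ell$ with the distinct eigenvalues $\theta_{\ell-2p}$, $0\leq p\leq\ell$.
Let $w_b\mapsto\sum_{b'}P(\ell,p,b,b')w_{b'}$ be the eigenprojection for $\theta_{\ell-2p}$.
Then $P$, extended by zero outside of $0\leq p,b,b'\leq\ell$, is holonomic on $\Z^4$.
\end{lemma}

$Proof.$ The numbers $\theta_{\ell-2p}$ are distinct because their indices have the same parity.
Put $z=\zeta v^{\ell-2p}$ and define $y_b=y_b(\ell,p)$ by
$$g(X)=\sum_bv^{b(b+1)/2}y_bX^b=\prod_{i=0}^{p-1}(1-\zeta v^{\ell-2i}X)
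\prod_{i=0}^{\ell-p-1}(1+\zeta^{-1}v^{\ell-2i}X).$$
The quotient $g(X)/g(v^{-2}X)$ telescopes, which gives
$$(1-zX)(1+z^{-1}X)\,g(X)=(1-\zeta v^\ell X)(1+\zeta^{-1}v^\ell X)\,g(v^{-2}X).$$
Comparing the coefficients of $X^{b+1}$, we get
$$[b+1]y_{b+1}+\an\zeta v^{\ell-2b}y_b+v^{\ell-2b+1}[\ell-b+1]y_{b-1}=\an z\,y_b.$$
By \eqref{tridiag}, the functional $w_b\mapsto y_b$ is a left eigenvector of $C$ for $\theta_{\ell-2p}$.
Again by \eqref{tridiag}, $C$ is symmetric for the diagonal form with
$(w_b,w_b)=\omega_b=v^{b(\ell-b)}\qb\ell b$. Hence
$$P(\ell,p,b,b')=\kappa\,y_b\,y_{b'}\,\omega_{b'}^{-1}$$
for some scalar $\kappa=\kappa(\ell,p)$. The projection is also equal to
$\prod_{p'\neq p}(C-\theta_{\ell-2p'})/(\theta_{\ell-2p}-\theta_{\ell-2p'})$. We apply it to $w_0$ and take
the coefficient of $w_\ell$. As $y_0=\omega_\ell=1$, formula \eqref{difference} yields
$$\kappa=\frac{[\ell]!\,(v-v^{-1})^\ell}{y_\ell\,z^\ell}
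\prod_{0\leq p'\leq\ell,\ p'\neq p}\frac1{(1-v^{2p-2p'})(1+\zeta^{-2}q^{2p+2p'-2\ell})}.$$
Here $y_\ell$ is $(-1)^p\zeta^{2p-\ell}$ times a power of $v$ whose exponent is quadratic in $\ell$ and $p$.
The product can be written with $[p]!$, $[\ell-p]!$ and values of $\pi_0$ or $\pi_{-1}$. So $\kappa$ is a term,
and so is $\omega_{b'}^{-1}$. Finally, the binomial theorem
\begin{equation}\label{binomial}
\prod_{i=0}^{p-1}(1+v^{p-1-2i}X)=\sum_{i=0}^p\qb piX^i
\end{equation}
shows that $y_b$ is the sum of a term over $0\leq i\leq b$. The claim follows from Theorem \ref{closure}. \qed

\subsection{Ladder families}

\begin{definition}\label{ladder}
Fix $n$. A family of operators $X(k,r)\in\End(S^{\otimes n})$, $k\geq3$, $r\in\Z^s$, is a
{\it ladder family} if there are a fixed sequence $Z_1,\dots,Z_p$ of symbols $E_i,F_i$ and a
holonomic function $\gamma(k,r,d,b)$ such that on vectors of degree $d$
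$$X(k,r)=\sum_{0\leq b_1,\dots,b_p\leq k}\gamma(k,r,d,b)\,Z_1^{(b_1)}\cdots Z_p^{(b_p)}.$$
\end{definition}

A ladder family on two adjacent factors is a ladder family on $S^{\otimes n}$.
The product of two ladder families is again one. Indeed, the intermediate degree is a linear function
of $d$ and $b$, so Theorem \ref{closure}(b) applies.

\begin{proposition}\label{functions}
Let $\varphi(k,r,t)$ be a holonomic function which has the same value at $t$ and $t'$ whenever
$\theta_t=\theta_{t'}$. Let $X(k,r)$ act by $\varphi(k,r,t)$ on the eigenspace of $C$ for $\theta_t$.
Then $X$ is a ladder family. In particular, $\check R$, $\check R^{-1}$ and the eigenprojections
$Q_r$ of $C$ onto $\Lambda^r$ are ladder families.
\end{proposition}

$Proof.$ In this proof weights refer to $U_v\sll_2$. On vectors of weight $\ell\geq0$ we use the well-known
extremal projector
$$\Pi_\ell=\sum_{i=0}^k(-1)^i\qb{\ell+i+1}i^{-1}F^{(i)}E^{(i)}.$$
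It fixes highest weight vectors. If $y$ is a highest weight vector of weight $\ell+2j$ with $j>0$, then
$\Pi_\ell$ kills $F^{(j)}y$. To check this, note that $F^{(i)}E^{(i)}$ acts on $F^{(j)}y$ by
$\qb ji\qb{\ell+j+i}i$. So $\Pi_\ell$ acts by a multiple of
$$\sum_i(-1)^i\qb ji[\ell+i+2][\ell+i+3]\cdots[\ell+i+j].$$
The product of the $j-1$ quantum integers is a linear combination of the functions $v^{ie}$ with
$e\in\{j-1,j-3,\dots,1-j\}$, and each of them contributes zero by \eqref{binomial}.

Let $x\in S^{\otimes2}$ have degree $d$. We write $x=\sum_bF^{(b)}\eta_b$, where $\eta_b$ is zero or a highest weight
vector of weight $\ell=d_1-d_2+2b$, and $0\leq b\leq\ell$. Then $\Pi_\ell E^{(b)}x=\qb\ell b\eta_b$.
On the submodule generated by $\eta_b$, the operator $X$ is described by Lemma \ref{projections}. Hence
$$Xx=\sum_{b,b',i}\ \Big(\sum_{p=0}^\ell\varphi(k,r,\ell-2p)P(\ell,p,b,b')\Big)\
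\frac{(-1)^i}{\qb\ell b\qb{\ell+i+1}i}\ F^{(b')}F^{(i)}E^{(i)}E^{(b)}x,$$
where $0\leq b,b',i\leq k$ and $b,b'\leq\ell=d_1-d_2+2b$. The coefficient is holonomic by Lemma
\ref{projections} and Theorem \ref{closure}.

For $\check R^{\pm1}$ we take $\varphi=\beta_t^{\pm1}$, which is a term. For $Q_r$ we take the indicator function
of $t=k-r$ if $N$ is even, and add that of $-1-t=k-r$ if $N$ is odd. \qed

\section{Traces}

The two steps of this section follow the evaluation of ladders in \cite{GLL}. We give the proofs because
we need $k$ as one of the holonomic variables.

\subsection{Matrix coefficients}
Let $\Om=x_I^{\otimes n}\otimes x_\emptyset^{\otimes n}\in S^{\otimes2n}$. For an operator $X$ on
$S^{\otimes2n}$, we denote the coefficient of $\Om$ in $X\Om$ by ${\rm ev}(X)$.

\begin{lemma}\label{vacuum}
For any fixed sequence $Z_1,\dots,Z_p$ of symbols $E_i,F_i$, the function
$(k,b)\mapsto{\rm ev}(Z_1^{(b_1)}\cdots Z_p^{(b_p)})$ is holonomic.
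\end{lemma}

$Proof.$ We use induction on the number of pairs in which a symbol $E$ stands to the left of a symbol $F$.
All $E_i$ kill $\Om$, and $\Om$ has coefficient zero in every vector in the image of an $F_i$. So if there are no
such pairs, our function is the indicator function of $b=0$, $k\geq3$.

Otherwise some $E_i$ is directly followed by some $F_j$. Interchanging them lowers the number of pairs by one.
If $i\neq j$, this does not change the function. If $i=j$, we apply \eqref{EF}. The degree $d$ there is a linear function of
$k$ and of the exponents further to the right. So \eqref{EF} expresses our function through the function for the new sequence and
a binomial coefficient, using only the operations in Theorem \ref{closure}. \qed

\subsection{Quantum traces}
For disjoint $B,B'\subset I$, let $\iota(B,B')$ be the number of pairs $(i,j)\in B\times B'$ with $i<j$.
Let $A'\subset A$ and $A\setminus A'=B\sqcup B'$ with $|B|=b$. Then on $S^{\otimes2}$
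\begin{equation}\label{entries}
\begin{split}
F^{(b)}(x_A\otimes x_{A'})&\quad\text{contains}\quad v^{\iota(B',B)}\,x_{A\setminus B}\otimes x_{A'\cup B},\\
E^{(b)}(x_{A\setminus B}\otimes x_{A'\cup B})&\quad\text{contains}\quad v^{-\iota(B,B')}\,x_A\otimes x_{A'}.
\end{split}
\end{equation}
As $B$ varies, these are all the nonzero entries in the column of $F^{(b)}$, respectively the row of $E^{(b)}$,
belonging to $x_A\otimes x_{A'}$. Both formulas follow from the coproduct by induction on $b$, using
$\sum_{j\in B}v^{\#\{i\in B:\,i>j\}-\#\{i\in B:\,i<j\}}=[b]$. If $B'=\emptyset$, the two factors are just interchanged.

\begin{proposition}\label{traces}
If $X(k,r)$ is a ladder family on $S^{\otimes n}$, then $\Tr(K_{-2\rho}X(k,r))$ is a holonomic function of $(k,r)$.
\end{proposition}

$Proof.$ Let $d\in\{0,\dots,k\}^n$. We define a product $G_d$ of divided powers acting on $S^{\otimes2n}$.
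For $i=1,\dots,n$ in turn, apply the $(k-d_i)$-th divided powers of
$$F_n;\quad F_{n-1},F_{n-2},\dots,F_i;\quad F_{n+1},F_{n+2},\dots,F_{2n-i},$$
in this order. We start with $\Om$ and use \eqref{entries}. In the $i$-th round, the first operator turns the two middle
factors $x_I\otimes x_\emptyset$ into $\sum_{|A|=d_i}v^{\iota(A,A^c)}x_A\otimes x_{A^c}$. The remaining ones move $x_A$ to position $i$
and $x_{A^c}$ to position $2n+1-i$. Thus
$$G_d\Om=\sum_{|A_i|=d_i}\ \prod_iv^{\iota(A_i,A_i^c)}\
x_{A_1}\otimes\dots\otimes x_{A_n}\otimes x_{A_n^c}\otimes\dots\otimes x_{A_1^c}.$$
Let $G'_d$ be the product in the reverse order, with each $F$ replaced by $E$. By the second line of \eqref{entries},
the row of $G_d'$ belonging to $\Om$ is supported on the same basis vectors, with entries $\prod_iv^{-\iota(A_i^c,A_i)}$.
Now $\iota(A,A^c)-\iota(A^c,A)=\sum_{j\in A}(k+1-2j)$. On the other hand, $K_{-2\rho}$ acts on $x_A$ by
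$$q^{-k(N-k-1)/2+\sum_{j\in A}(N-2j)}=\delta(k,|A|)\ v^{\sum_{j\in A}(k+1-2j)},$$
where $\delta(k,e)=(-1)^{(k+1)e}q^{(N-k-1)(e-k/2)}$ is a term. Therefore
$$\Tr(K_{-2\rho}X)=\sum_{0\leq d_1,\dots,d_n\leq k}\ \prod_i\delta(k,d_i)\ {\rm ev}\big(G_d'\,(X\otimes1)\,G_d\big).$$
The first $n$ factors of $G_d\Om$ have degree $d$, so we can insert the expansion of Definition \ref{ladder}.
The sequences of symbols in $G_d$ and $G_d'$ depend only on $n$, and their exponents are linear in $k$ and $d$.
The claim follows from Lemma \ref{vacuum} and Theorem \ref{closure}. \qed

\section{The holonomicity theorems}\label{mainsec}

We fix a framed link $L$ with $c$ components and an integer $m\geq1$. A function of $c$ Young diagrams with at most
$m$ columns each is regarded as a function of their $mc$ column lengths, extended by zero to $\Z^{mc}$.
Diagrams with at most $m$ rows are described by their row lengths in the same way.

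\subsection{Orthogonal quantum groups of varying rank}

\begin{theorem}\label{rank}
Fix the parity of $N$, and choose $\eta_i\in\{0,1\}$ for each component of $L$. For diagrams
$\la^1,\dots,\la^c$ with at most $m$ columns, consider the $U_q\so_N$ invariant
$$J_L(V_{\la^1+\eta_1\ve},\dots,V_{\la^c+\eta_c\ve}),$$
taken to be zero if some $\la^i$ has more than $k$ rows. It is a $q$-holonomic function of the $mc+1$ variables given by
the column lengths and the rank $k$.
\end{theorem}

$Proof.$ The range of the variables is defined by linear inequalities, so its indicator function is a term.
We expand the determinants \eqref{dets}. This writes the invariant as a fixed finite linear combination of invariants in which
the $i$-th component has the color
$$\Lambda^{r_{i1}}\otimes\dots\otimes\Lambda^{r_{im}}\otimes S^{\otimes\eta_i},$$
where each $r_{ij}$ is a column length plus a constant. It suffices to show that such an invariant is holonomic in $k$ and $r=(r_{ij})$.

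By Lemma \ref{eigen}(a), this color is the image of the idempotent
$Q_{r_{i1}}\otimes\dots\otimes Q_{r_{im}}\otimes1^{\otimes\eta_i}$ on $S^{\otimes(2m+\eta_i)}$.
Choose a braid with closure $L$, and replace each strand of the $i$-th component by $2m+\eta_i$ parallel strands.
We obtain a braid $\sigma$ on $n$ strands which depends neither on $k$ nor on $r$. Let $Q$ be the tensor product of
our idempotents, one for each original strand. By \eqref{RT} and the naturality of the braiding, the invariant is
the trace of $K_{-2\rho}\,\sigma Q$ on $S^{\otimes n}$. The operator $\sigma Q$ is a fixed product of operators
$\check R^{\pm1}$ and $Q_{r_{ij}}$ acting on adjacent factors. It is a ladder family by Proposition \ref{functions},
and Proposition \ref{traces} finishes the proof. \qed

\begin{corollary}
Color all components of $L$ by the spinor module. For each parity of $N$, the resulting invariants satisfy a nontrivial
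linear recursion in the rank $k$ with coefficients in $\K[q^k]$.
\end{corollary}

$Proof.$ Take all $\eta_i=1$ and restrict to empty diagrams. \qed

\subsection{The colored Kauffman polynomial}

\begin{theorem}\label{kauffman}
(a) The function $\underline\la\mapsto\Ka_L(\underline\la;a,q)$ on Young diagrams with at most $m$ columns is
$q$-holonomic over $\Q(a,q)$. So is the function $(\underline\la,j)\mapsto\Ka_L(\underline\la;aq^{2j},q)$, with one
more variable $j\in\Z$.

(b) Both statements also hold for Young diagrams with at most $m$ rows.
\end{theorem}

$Proof.$ Let $J(\underline\la,k)$ be the function in Theorem \ref{rank} for $N=2k$ and all $\eta_i=0$.
For given $\underline\la$ and $j$, formula \eqref{special} shows that $\Ka_L(\underline\la;aq^{2j},q)$ takes the value
$J(\underline\la,k+j)$ at $a=q^{2k-1}$ for all large $k$. So (a) follows from Lemma \ref{uniform}, applied to
$g=J(\underline\la,k)$ and to $g=J(\underline\la,k+j)$.

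By \eqref{transpose}, the functions in (b) are obtained from those in (a) by the field automorphism $q\mapsto-q^{-1}$ and
the substitution $j\mapsto-j$. Hence they are holonomic with respect to $-q^{-1}$. As noted in Section \ref{holsec},
this is the same as being $q$-holonomic. \qed

\begin{corollary}\label{knots}
For every framed knot $L$ there is a recursion \eqref{recursion} whose coefficients $c_i$ have no common factor.
The same holds with columns in place of rows.
\end{corollary}

$Proof.$ Theorem \ref{kauffman} with $m=c=1$ gives a recursion valid for all $r\in\Z$. After dividing by the greatest
common divisor of its coefficients, it holds for all $r\geq r_0$, for some $r_0\geq 0$. Replacing $r$ by $r+r_0$ gives a recursion for all $r\geq0$.
The substitution $X\mapsto q^{r_0}X$ can only introduce a power of $q$ as a common factor, and we remove it. \qed

\section{Related results and applications}

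\subsection{Connection with spin duality}
In \cite{W2} and \cite{W3}, the operator $C$ is used to describe $\End_\U(S^{\otimes n})$ for a fixed $N$.
What we take from there is its explicit form, which is the same element \eqref{Cdef} for all $N$ of a given parity.
The ambient action of type $A$ in Section \ref{spinor} is the one of skew Howe duality \cite{CKM}. Its relation with the
orthogonal dualities appears in the work of Sartori and Tubbenhauer \cite{ST} and of Aboumrad \cite{Ab}.
The braiding of spinor modules was expressed by $\iota$divided powers by Bodish, Elias and Rose \cite{BER} in type $B$,
see also \cite{BER2}, and by Bodish and Motorin \cite{BM} in type $D$. Our expansion of orthogonal invariants in terms
of type $A$ ladders is also similar in spirit to Jaeger's formula, which writes the uncolored Kauffman polynomial as a sum of
HOMFLYPT polynomials, see \cite{Kau}.

\subsection{One recursion for the types $B$, $C$ and $D$}
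At $a=q^{N-1}$ the sequence $\Ka_L((r);a,q)$ gives the invariants of $U_q\so_N$ for the highest weights $r\ep_1$.
At $a=-q^{2k+1}$ it gives those of $U_q\mathfrak{sp}_{2k}$, up to a sign convention, see \cite{W1}, \cite{BB}.
The coefficients in Corollary \ref{knots} are coprime, so they do not all vanish under any of these substitutions.
Hence all these sequences satisfy specializations of one recursion, and their orders are bounded independently of the rank.
This is the existence statement needed for the orthogonal quantum $A$-polynomials of \cite{NRZ} at the level of
Euler characteristics. We make no claim about the homological refinement proposed there, or about the classical limit of the recursion.

\subsection{Other shapes}
Some restriction on the diagrams is necessary. A recursion as in \eqref{recursion} allows the degree in $a$ to grow at most
linearly in $r$. For the unknot colored by $\la$ this degree is $|\la|$, see \cite{W1}. So the sequence of $r\times r$ squares is
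not holonomic. Our method does not cover diagrams which have both long rows and long columns, such as arbitrary hooks,
since these do not fit into a bounded number of spinor strands.

\end{document}
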